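\documentclass{article}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=\arabic*)}
\setlist{nosep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
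\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\mathop{\textnormal{Re}}}
\renewcommand{\Im}{\mathop{\textnormal{Im}}}

\title{Quantum completeness and conformal classes of\\ pseudo-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which conformal classes of indefinite metrics, in dimension at least three, contain a metric whose wave operator is essentially self-adjoint. The only obstruction is carried by compact sets, and in its absence the conformal factor can be chosen arbitrarily close to $1$. In particular, every globally hyperbolic spacetime is a fine $C^0$ limit of conformal metrics whose wave operator is essentially self-adjoint, and also of conformal metrics whose wave operator is not. The proof rests on a homogenisation theorem: uniformly small conformal changes of an indefinite metric can imitate any real divergence-form operator, including the Laplacian of a Wick rotated metric.
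\end{abstract}

\parindent=0pt
\setlength{\parskip}{3pt plus 3pt minus 1pt}

\section{Introduction}

The Laplacian of a complete Riemannian manifold is essentially self-adjoint on the compactly supported smooth functions \cite{Gaf54,Str83}, a property known as \emph{quantum completeness}. Since every Riemannian metric is conformal to a complete one \cite{NO61}, quantum completeness restricts neither the topology nor the conformal structure. Our aim is to find out what becomes of this statement when the metric $g$ is \emph{indefinite}, so that the Laplacian is replaced by the wave operator $\Box_g$.

The question of which spacetimes are quantum complete was raised by Derezi\'nski and Siemssen \cite{DS18,DS19}, who proposed to obtain the Feynman propagator from the resolvent of $\Box_g$. It also underlies the Lorentzian spectral action of Dang and Wrochna \cite{DW25}. The positive results known to us assume either symmetry \cite{DS18,KK19} or a prescribed behaviour at infinity \cite{Vas20,NT21,NT23,JMS26}. On the negative side, Kami\'nski \cite{Kam22} found a globally hyperbolic, geodesically complete spacetime which is not quantum complete, so it does not help to make geodesics complete by a conformal change as in \cite{Cla71}. Colin de Verdi\`ere and Le Bihan \cite{CL22} showed that quantum completeness can fail even on a closed surface. To our knowledge it has remained open whether an arbitrary globally hyperbolic causal structure is compatible with quantum completeness.

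We answer this question for all indefinite metrics in dimension $n\geq3$. Call $g$ \emph{locally} quantum complete if $\Box_g$ is symmetric on the compactly supported elements of its maximal domain. This condition is conformally invariant, and it holds whenever no null geodesic is confined to a compact set. Our main result, Theorem \ref{thm:main}, states that it is necessary and sufficient for the conformal class of $g$ to contain a quantum complete metric, and also for $\Box_g+V$ to be essentially self-adjoint for some real potential $V$. Moreover, the conformal factor can be taken arbitrarily close to $1$ in the fine $C^0$ topology. On a non-compact manifold, the metrics which are \emph{not} quantum complete are dense in the same sense (Theorem \ref{thm:incomplete}). Thus no criterion that is insensitive to bounded conformal factors can decide the quantum completeness of a globally hyperbolic spacetime. This is in sharp contrast with Riemannian completeness, which is such a criterion.

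The main difficulty is that a uniformly small conformal factor appears to leave no room to work with. We show that, on the contrary, wave operators of metrics converging uniformly to $g$ can converge to \emph{any} real operator in divergence form (Theorems \ref{thm:homog} and \ref{thm:resolvent}). For instance, a Wick rotation can be carried out as a strong resolvent limit inside a single Lorentzian conformal class. Quantum completeness is then reduced to a linear problem for the coefficients.

Several ingredients have a history. Oscillating potentials that separate quantum from classical completeness go back to Rauch and Reed \cite{RR73}. Two-scale correctors and the lamination formula are classical \cite{BLP78,Mil02}. Laminates have been studied for space-time media \cite{Lur07,HSGP21}, where the formula is known to become singular as the layers approach the speed of light, and for sign-changing coefficients \cite{BN16,Wau22}. We borrow the strategy of iterating a closure operation from the work of Camar-Eddine and Seppecher on elliptic operators \cite{CS02}, and the use of loops with a prescribed average from convex integration \cite{Gro86}. Our homogenisation theorem differs from these works in two respects. First, the contrast of the oscillating coefficient tends to zero. Second, the background is an arbitrary curved metric, and the limit is unrestricted.

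The method has its limits. It does not decide whether a \emph{given} metric is quantum complete, and it preserves neither field equations nor curvature bounds. It also needs $n\geq3$. On surfaces the density statements are false, and we do not treat unbounded conformal factors there.

We proceed as follows. Section \ref{sec:prelim} collects the basic facts on quantum completeness and two lemmas on oscillating coefficients. In Section \ref{sec:homog} we prove the homogenisation theorem, first for deformations along Lorentzian planes and then in general. The main theorem is proved in Section \ref{sec:complete}. Finally, in Section \ref{sec:examples} we apply the results to globally hyperbolic spacetimes and to Wick rotations, and we give examples showing that the hypotheses are needed.

\section{Preliminaries on operators in divergence form}
\label{sec:prelim}

Throughout, $M$ is a connected smooth manifold without boundary of dimension $n\geq3$, and $g$ is a smooth metric of signature $(p,q)$ with $p,q\geq1$. We fix the volume density $\mu$ of $g$ once and for all. Divergences, the norm $\|\cdot\|$ and the inner product $\la u,v\ra=\int u\bar v\,d\mu$ refer to $\mu$.

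\subsection{Quantum completeness}

A \emph{coefficient} is a smooth real section $A$ of $S^2TM$. It defines the symmetric operator
$$
L_Au:=\dv(A\,du),\qquad u\in C_c^\infty(M).
$$
We call $A$ a \emph{cometric} if it is non-degenerate of signature $(p,q)$. For $A=g^{-1}$ we have $L_A=\Box_g$. Given a smooth function $\theta>0$, we write $g_\theta:=\theta^{2/(n-2)}g$. This metric has volume density $\theta^{n/(n-2)}\mu$, and
\begin{equation}
\label{eq:conformal}
\Box_{g_\theta}=\theta^{-n/(n-2)}L_{\theta g^{-1}} .
\end{equation}
The maximal domain of a symmetric differential operator $L$ consists of the $u\in L^2$ with $Lu\in L^2$ in the sense of distributions. Recall that $L$ is essentially self-adjoint if and only if
\begin{equation}
\label{eq:sym}
\la Lu,v\ra-\la u,Lv\ra=0
\end{equation}
for all $u,v$ in this domain \cite[\S X.1]{RS75}. Our operators are real, so they always have self-adjoint extensions, and they are essentially self-adjoint as soon as $(L-i)C_c^\infty(M)$ is dense.

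\begin{defn}
We say that $L$ is \emph{locally essentially self-adjoint} if \eqref{eq:sym} holds for all compactly supported $u,v$ in the maximal domain. A metric is \emph{(locally) quantum complete} if its wave operator is (locally) essentially self-adjoint with respect to its own volume density.
\end{defn}

\begin{lem}
\label{lem:invariance}
Let $A$ be a coefficient, and let $\rho>0$, $\theta>0$ and $V$ be smooth real functions. Consider $\rho^{-1}L_A$ as an operator on $L^2(\rho\mu)$.
\begin{enumerate}
\item If $\rho$ and $\rho^{-1}$ are bounded, then $\rho^{-1}L_A$ is essentially self-adjoint if and only if $L_A$ is.
\item If one of $L_A$, $\rho^{-1}L_A$, $L_A+V$, $L_{\theta A}$ is locally essentially self-adjoint, then so are the others.
\end{enumerate}
\end{lem}
\begin{proof}
The left-hand side of \eqref{eq:sym} is the same integral for $L_A$, $\rho^{-1}L_A$ and $L_A+V$. Their maximal domains have the same compactly supported elements, and under the assumption of 1) the first two domains coincide. For $L_{\theta A}$ we use the identity
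\begin{equation}
\label{eq:ground}
L_{\theta A}u=\theta^{1/2}\big(L_A+V_\theta\big)(\theta^{1/2}u),\qquad V_\theta:=-\theta^{-1/2}L_A(\theta^{1/2}).\qedhere
\end{equation}
\end{proof}

\begin{lem}
\label{lem:null}
If no compact subset of $M$ contains an inextendible null geodesic, then $g$ is locally quantum complete.
\end{lem}
\begin{proof}
Let $u\in L^2$ have compact support and $\Box_gu\in L^2$. By elliptic regularity, $u$ is microlocally in $H^2$ away from the null cone. By the theorem on propagation of singularities \cite[Theorem 26.1.4]{Hor85}, along each null bicharacteristic $u$ is microlocally in $H^1$ either everywhere or nowhere. Every such curve leaves $\supp u$, so $u\in H^1$. For two such functions, both terms in \eqref{eq:sym} equal $-\int g^{-1}(du,d\bar v)\,d\mu$.
\end{proof}

\subsection{Graph limits}

Until the end of Section \ref{sec:homog} we fix a relatively compact open set $U\subset M$.

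\begin{defn}
Let $\mS$ be a set of coefficients. A coefficient $B$ belongs to the \emph{graph closure} $\cl\mS$ if the following holds. For all $u_1,\dots,u_m\in C^\infty(M)$ and $\eta>0$ there exist $A\in\mS$, with $A-B$ compactly supported in $U$, and $w_1,\dots,w_m\in C_c^\infty(U)$ such that
$$
\|w_l\|+\|L_A(u_l+w_l)-L_Bu_l\|<\eta,\qquad l=1,\dots,m.
$$
\end{defn}

The triangle inequality gives $\cl(\cl\mS)=\cl\mS$. Taking $w_l=0$, we see that $\cl\mS$ is closed under $C^1$ limits of coefficients which differ only on a fixed compact subset of $U$. For $\delta>0$ we put
$$
\mN_\delta(A):=\{\theta A : \theta>0,\ \theta-1\in C_c^\infty(U),\ |\log\theta|<\delta\}.
$$
We now give two ways of producing graph limits. We shall use smooth functions of a point $z\in M$ and of a $2\pi$-periodic variable $s$, and we write $\av$ for the average over $s$. The symbols $d_z$ and $\dv_z$ denote derivatives at fixed $s$.

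\begin{lem}[lamination]
\label{lem:laminate}
Let $A$ be a coefficient, let $0<\delta\leq1$, and let $b\in C_c^\infty(U)$ be real. Let $\Phi$ be a smooth real function near $\supp b$, and put $X:=A\,d\Phi$ and $a:=A(d\Phi,d\Phi)$. If $a\neq0$ and $|a|b^2\leq\delta^2/8$ on $\supp b$, then
$$
B:=A-\sgn(a)\,b^2\,X\otimes X\in\cl\mN_\delta(A).
$$
\end{lem}
\begin{proof}
Put $\kappa:=|a|b^2$, $r:=b\sqrt{|a|(2-\kappa)}$ and $\theta(z,s):=1+r(z)\sin s$. Then $|r|\leq\delta/2$, so $A_\lambda:=\theta(\cdot,\lambda\Phi)A$ lies in $\mN_\delta(A)$ for all $\lambda>0$. We also have
$$
\av\theta=1,\qquad \av(\theta^{-1})=(1-r^2)^{-1/2}=(1-\kappa)^{-1},\qquad B=A-\kappa a^{-1}X\otimes X .
$$
Given $u\in C^\infty(M)$, consider $u_\lambda:=u+\lambda^{-1}v_1(\cdot,\lambda\Phi)+\lambda^{-2}v_2(\cdot,\lambda\Phi)$, and set
$$
Y_0:=\theta\,(A\,du+X\,\partial_sv_1),\qquad Y_1:=\theta\,(A\,d_zv_1+X\,\partial_sv_2).
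$$
Evaluating at $s=\lambda\Phi$, we have
\begin{equation}
\label{eq:twoscale}
L_{A_\lambda}u_\lambda=\lambda\,\partial_s\,d\Phi(Y_0)+\dv_zY_0+\partial_s\,d\Phi(Y_1)+O(\lambda^{-1}).
\end{equation}
Let $v_1$ be the primitive with average zero of $\big((1-\kappa)\theta^{-1}-1\big)a^{-1}Xu$; this function has average zero, so $v_1$ is periodic. Then $d\Phi(Y_0)=(1-\kappa)Xu$ is independent of $s$, and $\av Y_0=B\,du$. Hence $L_Bu-\dv_zY_0$ has a periodic primitive $G$ with average zero. Define $v_2$, again with average zero, by
$$
a\,\partial_sv_2=\theta^{-1}(G+C)-Xv_1 ,
$$
where $C=C(z)$ is chosen so that the right-hand side has average zero. Then $d\Phi(Y_1)=G+C$, and \eqref{eq:twoscale} becomes $L_{A_\lambda}u_\lambda=L_Bu+O(\lambda^{-1})$. The correctors and the remainder vanish outside $\supp b$. Any sufficiently large $\lambda$ therefore works for a given finite set of functions.
\end{proof}

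By a \emph{coordinate plane} on a chart $\Omega\subset U$ we mean the plane field $\Pi$ spanned by two independent constant vectors. After a linear change the coordinates are $(x^1,x^2,y^1,\dots,y^{n-2})$, where the $dy^\alpha$ span the annihilator $\Pi^\circ$. We say that $y$ is \emph{generic} for a coefficient $E$ on a compact set $K\subset\Omega$ if
$$
e_k:=E(k\cdot dy,\,k\cdot dy)\neq0\quad\text{almost everywhere on $K$, for each }k\in\Z^{n-2}\setminus\{0\}.
$$
Suppose that the restriction of $E$ to $\Pi^\circ$ is non-zero at almost every point of $K$. Since a proper quadric has measure zero, Fubini's theorem shows that almost every linear change of $y$ is then generic. We write $\T:=(\R/2\pi\Z)^{n-2}$.

\begin{lem}[tangential oscillations]
\label{lem:tangential}
Let $y$ be generic for $E$ on $K$. Let $Z_0,Z_1,Z_2$ be coefficients supported in $K$ and depending smoothly on $s\in\T$. Assume that $Z_0$ takes values in $S^2\Pi$ and that $\av Z_0=0$, and put
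$$
E_\lambda:=E+\big(Z_0+\lambda^{-1}Z_1+\lambda^{-2}Z_2\big)(\cdot,\lambda y).
$$
Then $E\in\cl\{E_\lambda:\lambda\geq\lambda_0\}$ for every $\lambda_0>0$.
\end{lem}
\begin{proof}
Let $u\in C^\infty(M)$. Since $Z_0\,dy^\alpha=0$, we have $L_{E_\lambda}u=L_Eu+r(\cdot,\lambda y)+O(\lambda^{-1})$, where
$$
r:=\dv_z(Z_0\,du)+\sum_\alpha\partial_{s_\alpha}Z_1(du,dy^\alpha).
$$
This function is smooth, supported in $K\times\T$, and has average zero. It is therefore uniformly approximated by a finite sum $\sum_{k\neq0}r_k(z)e^{ik\cdot s}$ with $r_k$ supported in $K$. By genericity we can choose $w_k\in C_c^\infty(\Omega)$ such that $e_kw_k$ is as close to $r_k$ in $L^2$ as we like. The function $w:=\lambda^{-2}\sum_kw_ke^{i\lambda k\cdot y}$ satisfies
$$
L_{E_\lambda}w=-\sum_ke_kw_ke^{i\lambda k\cdot y}+O(\lambda^{-1}),
$$
again because $Z_0\,dy^\alpha=0$. Thus $\|w\|$ and $\|L_{E_\lambda}(u+w)-L_Eu\|$ are as small as we like for all large $\lambda$.
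\end{proof}

\section{Homogenisation of conformal factors}
\label{sec:homog}

To iterate the two lemmas above, we use the following conformally invariant relation.

\begin{defn}
For coefficients $A$ and $B$, we write $A\prec B$ if $\vartheta B\in\cl\mN_\delta(\vartheta A)$ for all $\delta>0$ and all smooth functions $\vartheta>0$.
\end{defn}

\begin{lem}
\label{lem:prec}
The relation $\prec$ is transitive. The set $\{B:A\prec B\}$ is closed under $C^1$ limits of coefficients which differ only on a fixed compact subset of $U$. In the situation of Lemma \ref{lem:tangential}, if $A\prec E_\lambda$ for all large $\lambda$, then $A\prec E$.
\end{lem}
\begin{proof}
If $A\prec B$, then each $\theta\vartheta B\in\mN_\delta(\vartheta B)$ lies in $\cl\mN_\delta(\theta\vartheta A)\subset\cl\mN_{2\delta}(\vartheta A)$. Since $\cl$ is idempotent, transitivity follows. For the other two statements, note that both kinds of limit are preserved under multiplication by $\vartheta$.
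\end{proof}

\subsection{Deformations along Lorentzian planes}

Let $A$ be a cometric. We call a plane $\Pi\subset T_zM$ \emph{Lorentzian} if the metric $A^{-1}$ has signature $(1,1)$ on it. Equivalently,
\begin{equation}
\label{eq:lorentzian}
A|_{\Pi^\circ}\text{ is non-degenerate of signature }(p-1,q-1).
\end{equation}
In this case $A=S+S'$ with $S\in S^2\Pi$ and $S'\in S^2\Pi^\perp$. If $T\in S^2\Pi$, then $A+T$ is non-degenerate precisely when $S+T$ is, and the corresponding decomposition is $(S+T)+S'$. We call $T$ \emph{trace-free} if $\tr(S^{-1}T)=0$.

\begin{prop}
\label{prop:tracefree}
Let $A$ be a cometric, let $\Pi$ be a coordinate plane on $\Omega\subset U$, and let $T\in C_c^\infty(\Omega,S^2\Pi)$. If $\Pi$ is Lorentzian and $T$ is trace-free on $\supp T$, then $A\prec A+T$.
\end{prop}
\begin{proof}
The hypotheses are unchanged if $A$ and $T$ are multiplied by $\vartheta$. It therefore suffices to show that $A+T\in\cl\mN_\delta(A)$ for $0<\delta\leq1$.

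Near each point of $\supp T$, choose first integrals $\phi,\phi'$ of the two null line fields in $\Pi$ whose differentials do not vanish on $\Pi$. Then
$$
S(d\phi,d\phi)=S(d\phi',d\phi')=0,\qquad S(d\phi,d\phi')\neq0,
$$
and the trace-free tensors are spanned by $(S\,d\phi)^{\otimes2}$ and $(S\,d\phi')^{\otimes2}$. Any real test function $c$ is a difference of squares of test functions, namely $\frac14(c+\chi)^2-\frac14(c-\chi)^2$ with $\chi=1$ on $\supp c$. Using a partition of unity, we can thus write $T$ as a finite sum
$$
T=\sum_j\sigma_jb_j^2\,(S\,d\phi_j)^{\otimes2},\qquad\sigma_j=\pm1,
$$
where $b_j$ is supported in a small ball on which $\Pi$ is Lorentzian and $(\phi_j,\phi_j')$ is a pair as above. We choose the sign of $\phi_j'$ so that $\sigma_jS(d\phi_j,d\phi_j')<0$. By \eqref{eq:lorentzian} we may take $y$ to be generic for $A$ on $K:=\bigcup_j\supp b_j$.

For $\epsilon>0$ we put
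$$
\psi_j:=\phi_j+\epsilon\phi_j',\qquad X_j:=S\,d\psi_j,\qquad\xi_j:=A^{-1}X_j,\qquad T_\epsilon:=\sum_j\sigma_jb_j^2X_j^{\otimes2}.
$$
The function $a_j:=A(\xi_j,\xi_j)=2\epsilon\,S(d\phi_j,d\phi_j')$ has sign $-\sigma_j$ and is $O(\epsilon)$. The forms $\xi_j$ and $d\psi_j$ agree on $\Pi$, so $\xi_j=d\psi_j+\sum_\alpha h_{j\alpha}\,dy^\alpha$ for some functions $h_{j\alpha}$.

The form $\xi_j$ need not be closed, but it is nearly exact on thin tubes around the leaves of $\Pi$. Independently of $\epsilon$, fix real functions $\beta_j\in C^\infty(\T)$ supported in pairwise disjoint small balls, with $\av\beta_j^2=1$. Fix also a smooth map $\ell\colon\T\to\R^{n-2}$ whose derivative is the identity near these balls. Define
$$
\Phi_j:=\psi_j+\lambda^{-1}\sum_\alpha h_{j\alpha}\,\ell^\alpha(\lambda y).
$$
On the support of $b_j\beta_j(\lambda y)$ we have $d\Phi_j=\xi_j+\lambda^{-1}\sum_\alpha\ell^\alpha(\lambda y)\,dh_{j\alpha}$, and hence $A(d\Phi_j,d\Phi_j)=a_j+O(\lambda^{-1})$. These supports are pairwise disjoint. So we may apply Lemma \ref{lem:laminate} with $b:=\sum_jb_j\beta_j(\lambda y)$, and with $\Phi:=\Phi_j$ near the support of the $j$-th term. For all small $\epsilon$, and then all large $\lambda$, it gives
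$$
E_\lambda:=A+\sum_j\sigma_jb_j^2\beta_j(\lambda y)^2\Big(X_j+\lambda^{-1}\sum_\alpha\ell^\alpha(\lambda y)\,A\,dh_{j\alpha}\Big)^{\otimes2}\in\cl\mN_\delta(A).
$$
This family has the form required in Lemma \ref{lem:tangential}, with $E=A+T_\epsilon$ and $Z_0=\sum_j\sigma_jb_j^2(\beta_j^2-1)X_j^{\otimes2}$. Since $E$ and $A$ agree on $\Pi^\circ$, the coordinates $y$ are generic for $E$. Hence $A+T_\epsilon\in\cl\mN_\delta(A)$ for all small $\epsilon$, and $T_\epsilon\to T$ in $C^1$ as $\epsilon\to0$.
\end{proof}

Next we remove the condition on the trace.

\begin{prop}
\label{prop:path}
Let $A$ be a cometric for which the coordinate plane $\Pi$ is Lorentzian on a compact set $K\subset\Omega$. Let $(T_t)_{t\in[0,1]}$ be a uniformly continuous path of smooth sections of $S^2\Pi$ supported in $K$, with $T_0=0$. If each $A+T_t$ is non-degenerate, then $A\prec A+T_1$.
\end{prop}
\begin{proof}
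Each $A+T_t$ is a cometric, and by \eqref{eq:lorentzian} the plane $\Pi$ remains Lorentzian on $K$. By subdividing the path and using transitivity, we may assume that $\sigma:=1+\frac12\tr(S^{-1}T_1)$ is positive. Then $S+T_1$ differs from $\sigma S$ by a trace-free tensor. By Proposition \ref{prop:tracefree}, it suffices to show that we can pass from $S$ to $\sigma S$.

Writing $\sigma=\prod_l\sigma^{\chi_l}$ for a partition of unity $(\chi_l)$ on $K$, we may assume that $\sigma-1$ is supported in a ball on which $S=X_1\otimes X_2+X_2\otimes X_1$ for some frame $X_1,X_2$ of $\Pi$. Let $\chi$ be a test function on this ball with $\chi=1$ on $\supp(\sigma-1)$, and consider the matrices
$$
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S_1:=\begin{pmatrix}1-\sigma&1\\1&\chi\end{pmatrix}
$$
in this frame. The difference $S_1-S$ is trace-free with respect to $S$. Furthermore $\det S_1=-\sigma<0$ and $\tr(S_1^{-1}\sigma S)=2$, so $\sigma S-S_1$ is trace-free with respect to $S_1$. Two applications of Proposition \ref{prop:tracefree} complete the proof.
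\end{proof}

\subsection{Arbitrary deformations}

We call a coefficient \emph{elementary} if it has the form $c\,X\otimes X$, where $X\neq0$ is a constant vector in a chart $\Omega\subset U$ and $c\in C_c^\infty(\Omega)$. Every coefficient with compact support in $U$ is a finite sum of elementary ones. For an indefinite metric, every non-zero vector lies in a Lorentzian plane. Given a cometric $A$, we can therefore split an elementary coefficient further as
\begin{equation}
\label{eq:split}
c\,X\otimes X=\sum_{j=1}^mc_j\,X\otimes X,\qquad X\in\Pi_j,\qquad\Pi_j\text{ Lorentzian on }\supp c_j,
\end{equation}
where the $\Pi_j$ are coordinate planes. Being Lorentzian is an open condition, so repeated use of Proposition \ref{prop:path} yields the following.

\begin{coro}
\label{coro:open}
Let $A$ be a cometric, and let $D$ be a coefficient with compact support in $U$. Then $A\prec A+\tau D$ for all sufficiently small $\tau\in\R$.
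\end{coro}

To get beyond small $\tau$, we have to pass through degenerate coefficients. We do this by writing them as averages of non-degenerate ones.

\begin{prop}
\label{prop:all}
We have $A\prec A+D$ for every cometric $A$ and every coefficient $D$ with compact support in $U$.
\end{prop}
\begin{proof}
Suppose that $R$ satisfies $A\prec A+R$ for \emph{all} cometrics $A$, as $R=0$ does. It suffices to show that $R+c\,X\otimes X$ has the same property, for every elementary $c\,X\otimes X$.

Fix a cometric $A$ and a splitting \eqref{eq:split}. Let $\mF$ be the set of cometrics for which each $\Pi_j$ is Lorentzian on $\supp c_j$, and put $R_j:=R+(c_1+\dots+c_j)X\otimes X$. We prove by induction on $j$ that
$$
A'\prec A'+R_j\qquad\text{for all }A'\in\mF .
$$
For $j=0$ this is our assumption. For $j=m$ and $A'=A$ it is the desired conclusion.

Let $j\geq1$ and $A'\in\mF$. Choose a coefficient $H$, compactly supported in $U$, which is positive definite on $\supp c_j$. For small $\tau$ we have $A'+\tau H\in\mF$, and $A'\prec A'+\tau H$ by Corollary \ref{coro:open}. The subsets of $\supp c_j$ on which $A'+\tau H+R_j$ vanishes on $\Pi_j^\circ$ are disjoint for different $\tau$, so all but countably many have measure zero. By Lemma \ref{lem:prec}, it is enough to treat $A'+\tau H$ for such values of $\tau$. We may thus assume that the coordinates $y$ transverse to $\Pi_j$ are generic for $E:=A'+R_j$ on $\supp c_j$.

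Complete $X$ to a constant frame $X,Y$ of $\Pi_j$. Near $\supp c_j$, write the $\Pi_j$-component of $A'$ in this frame as
$$
S=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix},\qquad\Delta:=\beta^2-\alpha\gamma>0 .
$$
The set of points of $\supp c_j$ where $\Delta\leq c_j\gamma$ is compact and contained in $\{c_j\gamma\neq0\}$. Hence there is a real $k\in C_c^\infty(\{c_j\gamma\neq0\})$ such that $\Delta-c_j\gamma+k^2/2>0$ on $\supp c_j$. For $t\in[0,1]$ and $s\in\R$ we define
$$
\zeta_t:=tk\sin s,\qquad\nu_t:=\gamma^{-1}\big(2\beta\zeta_t+\zeta_t^2-\tfrac12t^2k^2\big),\qquad Z^t:=\begin{pmatrix}\nu_t&\zeta_t\\\zeta_t&0\end{pmatrix},
$$
with $Z^t=0$ outside $\supp k$. Then $\av Z^t=0$, and
$$
-\det\big(S+t^2c_jX\otimes X+Z^t\big)=\Delta+t^2\big(\tfrac12k^2-c_j\gamma\big)>0 .
$$
By Proposition \ref{prop:path}, for every $\lambda$ we therefore have
$$
A'\prec A_\lambda':=A'+c_jX\otimes X+Z^1(\cdot,\lambda y^1).
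$$
The cometrics $A_\lambda'$ and $A'$ agree on the annihilator of $X$, which contains every $\Pi_l^\circ$. So $A_\lambda'\in\mF$ by \eqref{eq:lorentzian}. The induction hypothesis now gives
$$
A'\prec A_\lambda'\prec A_\lambda'+R_{j-1}=E+Z^1(\cdot,\lambda y^1),
$$
and the last statement of Lemma \ref{lem:prec} shows that $A'\prec E$.
\end{proof}

Since $U$ was arbitrary, unravelling the definitions gives our homogenisation theorem.

\begin{thm}
\label{thm:homog}
Let $A$ be a cometric, let $U\subset M$ be open and relatively compact, and let $D$ be any coefficient with compact support in $U$. For all $u_1,\dots,u_m\in C^\infty(M)$ and $\eta>0$, there exist $w_1,\dots,w_m\in C_c^\infty(U)$ and $\theta>0$, with $\theta-1\in C_c^\infty(U)$ and $|\theta-1|<\eta$, such that
$$
\|w_l\|+\|L_{\theta A}(u_l+w_l)-L_{A+D}u_l\|<\eta,\qquad l=1,\dots,m .
$$
\end{thm}

If $\theta$ and $\theta^{-1}$ are bounded, then $g_\theta$ and $g$ have the same $L^2$ space, with equivalent norms. This gives a meaning to the next statement.

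\begin{thm}
\label{thm:resolvent}
Let $B$ be a coefficient such that $L_B$ is essentially self-adjoint. There exist smooth functions $\theta_j>0$, equal to $1$ outside compact sets and converging uniformly to $1$, with the following property. If $H_j$ is any self-adjoint extension of $\Box_{g_{\theta_j}}$, then $(H_j-\zeta)^{-1}\to(\overline{L_B}-\zeta)^{-1}$ strongly for all $\zeta\in\C\setminus\R$.
\end{thm}
\begin{proof}
Let $(u_l)$ be a sequence in $C_c^\infty(M)$ which is dense for the graph norm of $L_B$. Apply Theorem \ref{thm:homog} to $u_1,\dots,u_j$, with $\eta=2^{-j}$, $A=g^{-1}$ and $D=\chi_j(B-A)$, where $\chi_j$ is a test function equal to $1$ near their supports. By \eqref{eq:conformal} we obtain $u_{l,j}\in C_c^\infty(M)$ with $u_{l,j}\to u_l$ and $H_ju_{l,j}\to L_Bu_l$ as $j\to\infty$. The operators $(H_j-\zeta)^{-1}$ are uniformly bounded, so $(H_j-\zeta)^{-1}(L_B-\zeta)u_l\to u_l$. The vectors $(L_B-\zeta)u_l$ are dense, and the claim follows.
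\end{proof}

\section{Quantum complete metrics}
\label{sec:complete}

By Theorem \ref{thm:homog}, we may now change the coefficient freely outside any compact set. Our plan is to solve $(L_A-i)u=f$ approximately on a compact set, to extend $u$, and then to treat the equation outside as a \emph{linear equation for the coefficient}.

\subsection{Solving for the coefficient}

Let $W\subset M$ be connected, open and relatively compact. We call $u\in C^\infty(M)$ \emph{regular} on $W$ if the set of points of $W$ at which $u\colon M\to\C$ is a submersion is connected and has full measure in $W$. We regard $L^2(W)$ as a real Hilbert space with inner product $\Re\la\cdot,\cdot\ra$. The second part of the next lemma is a variant of a familiar fact from linear elasticity: loads with zero total force and torque are balanced by symmetric stresses.

\begin{lem}
\label{lem:rigid}
Let $u\in C^\infty(M)$.
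\begin{enumerate}
\item There exist $w\in C^\infty(M)$, vanishing outside $W$ and with $\|w\|$ arbitrarily small, such that $u+w$ is regular on $W$.
\item If $u$ is regular on $W$, then the orthogonal complement of $\{L_Du:D\in C_c^\infty(W,S^2TM)\}$ in $L^2(W)$ is contained in $\C+\R\,iu$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an embedding $\iota\colon M\to\R^d$ and a smooth real function $\varrho$ which is non-zero exactly on $W$. Take $w=\varrho\cdot(\ell\circ\iota)$, where $\ell\colon\R^d\to\C$ is real affine. For each $z\in W$, the map $\ell\mapsto dw_z$ is surjective. By the parametric transversality theorem \cite[Chapter 3]{Hir76}, for a dense set of $\ell$ the differential $d(u+w)$ is transverse on $W$ to the linear maps of rank one and of rank zero. These have codimensions $n-1$ and $2n$. The critical set is then a closed union of two submanifolds of codimension at least $2$, which proves 1).

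For 2), write $u=u_1+iu_2$, and let $v=v_1+iv_2$ be orthogonal to all $L_Du$. Then the symmetric part of $dv_1\otimes du_1+dv_2\otimes du_2$ vanishes as a distribution. Near a point where $u$ is a submersion, take coordinates with $x^1=u_1$ and $x^2=u_2$. The equation says that $(v_1,v_2,0,\dots,0)$ is a Euclidean Killing field, so locally $v=a+ibu$ with $a\in\C$ and $b\in\R$. These constants are unique, and hence they are the same throughout the connected set on which $u$ is a submersion.
\end{proof}

\subsection{Boundary fluxes}

Suppose that $M$ is not compact, and let $Q\subset M$ be a non-empty compact $n$-dimensional submanifold with smooth boundary. Its complement has finitely many components $M_1,\dots,M_m$, whose boundaries are disjoint. For $L=L_A$ and $u\in C_c^\infty(M)$ we define the \emph{fluxes}
$$
F_k(u):=\int_{M_k}Lu\,d\mu,\qquad J_k(u):=\Im\int_{M_k}\bar u\,Lu\,d\mu .
$$
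By the divergence theorem they depend only on $u|_Q$. They are the obstructions that arise from Lemma \ref{lem:rigid}, and we need to make all of them small at once. This takes some care, because $L$ is not elliptic and $J_k$ need not be continuous in the graph norm.

\begin{prop}
\label{prop:flux}
Suppose that $L$ is locally essentially self-adjoint. For all $f\in L^2(Q)$ and $\eta>0$, there exists $u\in C_c^\infty(M)$ such that $\|(L-i)u-f\|_{L^2(Q)}<\eta$, and such that $|F_k(u)|<\eta$ and $|J_k(u)|<\eta$ for all $k$.
\end{prop}
\begin{proof}
Let $P$ be the closure in $L^2(Q)$ of $L$ on $C^\infty(Q)$, the functions smooth up to the boundary, and let $\|\cdot\|_P$ be its graph norm. The domain of $P^*$ consists of those functions whose extension by zero lies in the maximal domain of $L$. By assumption $P^*$ is therefore symmetric, that is, $P^*\subset P$. The form
$$
\omega(u,v):=\la Pu,v\ra-\la u,Pv\ra
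$$
descends to the Hilbert space $\mB:=\Dom P/\Dom P^*$. By von Neumann's decomposition $\mB\simeq\ker(P-i)\oplus\ker(P+i)$, see \cite[\S X.1]{RS75}, the norm of a class is
\begin{equation}
\label{eq:dual}
\big\|[u]\big\|=\sup\big\{|\omega(u,v)|:v\in C^\infty(Q),\ \|v\|_P\leq1\big\}.
\end{equation}
Smooth functions vanishing near $\partial Q$ have class zero. Choose real $\chi_k\in C^\infty(Q)$ equal to $1$ near $\partial M_k$ and to $0$ near the rest of $\partial Q$. For smooth $u,v$, Green's formula gives
\begin{gather*}
\omega(\chi_ku,v)=\omega(u,\chi_kv),\qquad\omega(\chi_k,\chi_l)=0,\\
F_k(u)=-\omega(u,\chi_k),\qquad J_k(u)=\tfrac i2\,\omega(\chi_ku,u).
\end{gather*}
In particular $F_k$ is continuous for $\|\cdot\|_P$. We write $J:=(J_1,\dots,J_m)$, and $\chi_c:=\sum_kc_k\chi_k$ for $c\in\R^m$.

\emph{Step 1: the continuous fluxes.}
Let $\mA$ be the set of $c\in\R^m$ for which $u\mapsto[\chi_cu]$ is bounded from $(C^\infty(Q),\|\cdot\|_P)$ to $\mB$. The continuous extension of this map vanishes on $\Dom P^*$, by \eqref{eq:dual} and the identity $\omega(\chi_cu,v)=\omega(u,\chi_cv)$. It thus defines a bounded operator $\pi_c$ on $\mB$, which is symmetric for $\omega$ and commutes with complex conjugation. We have $\pi_c\pi_{c'}=\pi_{cc'}$, and $\pi_{(1,\dots,1)}$ is the identity. So $\mA$ is a unital subalgebra of $\R^m$, and is spanned by the indicator vectors of a partition of $\{1,\dots,m\}$. The corresponding idempotents split $\mB$ into $\omega$-orthogonal summands $\mB_\nu$, and each $[\chi_k]$ lies in one of them.

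On the real part of $\mB_\nu$ the form $\omega$ is real and alternating. By Zorn's lemma there is a maximal isotropic real subspace containing those $[\chi_k]$ which lie in $\mB_\nu$. Every real vector is isotropic, so this subspace equals its own $\omega$-orthogonal complement in the real part of $\mB_\nu$. Let $\Lambda\subset\mB$ be the complexified sum of these subspaces. Then $\Lambda$ is its own $\omega$-orthogonal complement, so the restriction $H$ of $P$ to $\{u:[u]\in\Lambda\}$ is self-adjoint. Since $\Lambda$ contains each $[\chi_k]$ and is preserved by each $\pi_c$, the vector $u_*:=(H-i)^{-1}f$ satisfies
$$
\omega(u_*,\chi_k)=0,\qquad\omega\big(\pi_c[u_*],[u_*]\big)=0\quad(c\in\mA).
$$
Approximating $u_*$ in the graph norm, we find $u\in C^\infty(Q)$ for which $(L-i)u-f$, the $F_k(u)$, and the orthogonal projection of $J(u)$ onto $\mA$ are all as small as we like.

\emph{Step 2: the remaining fluxes.}
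Let $\mW\subset\R^m$ be the set of limits $\lim_jJ(v_j)$, where $v_j\in C^\infty(Q)$ and $\|v_j\|_P\to0$. For fixed smooth $u$ we have $|J(u+v)-J(u)-J(v)|\leq C_u\|v\|_P$. Hence:
\begin{itemize}
\item[($*$)] given $u\in C^\infty(Q)$ and $w\in\mW$, there exist $u'\in C^\infty(Q)$ with $\|u'-u\|_P$ and $|J(u')-J(u)-w|$ both arbitrarily small.
\end{itemize}
It follows that $\mW$ is closed under addition. It is a cone, and $J(\bar v)=-J(v)$, so $\mW$ is a linear subspace.

Let $J^\perp$ be the component of $J$ in $\mW^\perp$. We claim that $|J^\perp(v)|\leq C\|v\|_P^2$. If not, there are $v_j$ with $\|v_j\|_P\to0$ such that $J^\perp(v_j)$ converges to a unit vector $e\in\mW^\perp$. Using ($*$) to cancel the $\mW$-component of $J(v_j)$, we obtain $e\in\mW$, which is absurd. By polarisation and \eqref{eq:dual}, the claim implies $\mW^\perp\subset\mA$, and so $\mA^\perp\subset\mW$.

We may therefore use ($*$) to cancel the $\mA^\perp$-component of $J(u)$ up to an arbitrarily small error, at an arbitrarily small cost in the graph norm. Any compactly supported smooth extension of the resulting function has the required properties.
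\end{proof}

\begin{prop}
\label{prop:absorb}
Suppose that $M$ is not compact and that $L_A$ is locally essentially self-adjoint. Let $K\subset M$ be compact, let $f\in L^2(M)$ be supported in $K$, and let $\eta_0>0$. Then there exist $u\in C_c^\infty(M)$ and a coefficient $D$ with compact support in $M\setminus K$ such that $\|(L_{A+D}-i)u-f\|<\eta_0$.
\end{prop}
\begin{proof}
Choose $Q$ as above with $K$ in its interior. Fix connected, relatively compact open sets $W_k\subset M_k$ such that $Q\cup\bigcup_kW_k$ is a neighbourhood of $Q$. Fix also $\zeta_k\in C_c^\infty(W_k)$ with norm $1$ and integral $0$. The constants below depend only on the volumes of the $W_k$.

For $0<\eta<1$, take $u$ from Proposition \ref{prop:flux}, with $\eta^2$ in place of $\eta$. We modify $u$ outside $Q$, which does not affect the fluxes. First we cut it off so that it vanishes on $M_k\setminus W_k$ and has norm less than $\eta/8$ on $W_k$. Then we add $\eta\zeta_k$. Finally we make it regular on $W_k$ by Lemma \ref{lem:rigid}, with a perturbation of norm less than $\eta/8$. If $m_k$ denotes the mean of $u$ over $W_k$, we now have
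$$
\|u\|_{L^2(W_k)}\leq2\eta,\qquad\|u-m_k\|_{L^2(W_k)}\geq\eta/2,\qquad|m_k|\leq C\eta .
$$
Since $u$ is smooth and vanishes on $M_k\setminus W_k$, the function $L_Au$ vanishes almost everywhere on that set. The projection of $(L_A-i)u$ onto the orthogonal sum $\C\oplus\R\,i(u-m_k)\subset L^2(W_k)$ therefore has norm at most
$$
\|u\|_{L^2(W_k)}+\frac{|F_k(u)|}{\mu(W_k)^{1/2}}+\frac{|J_k(u)|+|m_k|\,|F_k(u)|}{\|u-m_k\|_{L^2(W_k)}}\leq C\eta .
$$
By Lemma \ref{lem:rigid} there is a coefficient $D_k$, compactly supported in $W_k$, such that $(L_A-i)u+L_{D_k}u$ has norm at most $(C+1)\eta$ on $W_k$. It remains to put $D:=\sum_kD_k$ and to take $\eta$ small.
\end{proof}

\subsection{Density of quantum completeness}

Together with the homogenisation theorem, this yields our main result.

\begin{thm}
\label{thm:main}
Let $(M,g)$ be a connected pseudo-Riemannian manifold of indefinite signature and of dimension $n\geq3$. The following are equivalent:
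\begin{enumerate}
\item $g$ is locally quantum complete;
\item $g$ is conformal to a quantum complete metric;
\item $\Box_g+V$ is essentially self-adjoint for some real $V\in C^\infty(M)$;
\item for every continuous $\epsilon\colon M\to(0,\frac12)$ and every compact $K_0\subset M$, there is a smooth function $\theta$, with $|\theta-1|<\epsilon$ on $M$ and $\theta=1$ on $K_0$, such that $g_\theta$ is quantum complete.
\end{enumerate}
These conditions hold if no compact subset of $M$ contains an inextendible null geodesic.
\end{thm}
\begin{proof}
The last statement is Lemma \ref{lem:null}. By \eqref{eq:conformal} and Lemma \ref{lem:invariance}, each of 2) and 3) implies 1), and clearly 4) implies 2). Write $A=g^{-1}$. If 4) holds, then $\theta^{-1}L_{\theta A}$ is essentially self-adjoint on $L^2(\theta\mu)$ by Lemma \ref{lem:invariance}. By \eqref{eq:ground}, the unitary $u\mapsto\theta^{1/2}u$ carries this operator to $\Box_g+V_\theta$, which gives 3).

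It remains to show that 1) implies 4). If $M$ is compact we take $\theta=1$, so assume that it is not. Let $(f_j)_{j\geq1}$ be a sequence of test functions which is dense in $L^2$ and in which every term occurs infinitely often. Starting from $\theta_0=1$ and $u_0=0$, we construct compact sets $K_j$, test functions $u_j$, and positive functions $\theta_j$ with $\theta_j-1\in C_c^\infty(M)$, such that
\begin{equation}
\label{eq:induction}
|\theta_j-1|<\epsilon,\qquad\theta_j=\theta_{j-1}\text{ on }K_j,\qquad\|(L_{\theta_jA}-i)u_j-f_j\|<1/j .
\end{equation}
At stage $j$, choose $K_j$ so that its interior contains $K_{j-1}$, the supports of $u_{j-1}$, $\theta_{j-1}-1$ and $f_j$, and the $j$-th member of a fixed compact exhaustion of $M$. The operator $L_{\theta_{j-1}A}$ is locally essentially self-adjoint by Lemma \ref{lem:invariance}. Proposition \ref{prop:absorb} thus gives a test function $u$ and a coefficient $D$, compactly supported in a relatively compact open set $U\subset M\setminus K_j$, with
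$$
\|(L_{\theta_{j-1}A+D}-i)u-f_j\|<1/2j .
$$
Apply Theorem \ref{thm:homog} to the cometric $\theta_{j-1}A$ and the function $u$, with $\eta<\min(1/2j,\inf_U\epsilon)$. We obtain a factor $\theta'$ and a corrector $w$, and we put $\theta_j:=\theta'\theta_{j-1}$ and $u_j:=u+w$. Since $\theta_{j-1}=1$ on $U$, all of \eqref{eq:induction} holds.

The sequence $(\theta_j)$ is eventually constant on every compact set. Its limit $\theta$ is smooth, satisfies $|\theta-1|<\epsilon$, equals $1$ on $K_0$, and equals $\theta_j$ near $\supp u_j$. By \eqref{eq:induction}, the range of $L_{\theta A}-i$ on $C_c^\infty(M)$ is dense, so $L_{\theta A}$ is essentially self-adjoint. By \eqref{eq:conformal} and Lemma \ref{lem:invariance}, so is $\Box_{g_\theta}$.
\end{proof}

The same tools can be used to carry a non-zero flux out to infinity, and this needs no assumption on the null geodesics.

\begin{thm}
\label{thm:incomplete}
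Let $(M,g)$ be as in Theorem \ref{thm:main}, with $M$ non-compact. For every continuous $\epsilon\colon M\to(0,\frac12)$ and every compact $K_0\subset M$, there is a smooth function $\theta$, with $|\theta-1|<\epsilon$ on $M$ and $\theta=1$ on $K_0$, such that $g_\theta$ is not quantum complete.
\end{thm}
\begin{proof}
Write $A=g^{-1}$. By thickening a properly embedded ray, we obtain a proper embedding of $[0,\infty)\times\overline{\mathbb B}$ in $M$ which avoids $K_0$, where $\mathbb B\subset\R^{n-1}$ is the open unit ball. Let $t$ be the first coordinate. Put $W_j:=(j,j+1)\times\mathbb B$ and $\Sigma_j:=\{j\}\times\mathbb B$, and write $\mu=dt\,d\sigma_t$. The vector field $X:=A\,dt$ vanishes nowhere. For $j\geq1$ consider the fluxes
$$
F^j(u):=\int_{\Sigma_j}Xu\,d\sigma_j,\qquad J^j(u):=\Im\int_{\Sigma_j}\bar u\,Xu\,d\sigma_j .
$$
If $\zeta$ is a real test function supported near a point of $\Sigma_j$ and non-zero at that point, and if $X\phi>0$ on $\supp\zeta$, then $J^j(\zeta e^{i\phi})>0$. A suitable complex linear combination of two such functions with disjoint supports has $F^j=0$ and $J^j=1$. We multiply it by a cut-off in $t$ which equals $1$ near $j$ and has small support, and we sum over $j\geq1$. After applying part 1) of Lemma \ref{lem:rigid} on each $W_j$ with $j\geq1$, we have a function $u\in C^\infty(M)$, supported in the tube and vanishing near $t=0$, such that
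$$
F^j(u)=0,\qquad J^j(u)=1,\qquad\|u\|_{L^2(W_j)}<2^{-j},\qquad u\text{ is regular on }W_j\qquad(j\geq1).
$$
By the divergence theorem, $L_Au$ is orthogonal to $\C+\R\,iu$ in $L^2(W_j)$ for each $j\geq1$. Part 2) of Lemma \ref{lem:rigid} gives a coefficient $D_j$, compactly supported in $W_j$, with $\|L_{A+D_j}u\|_{L^2(W_j)}<2^{-j}$.

We now apply Theorem \ref{thm:homog} on each of these $W_j$, with $\eta<\min(2^{-j},\inf_{W_j}\epsilon)$. The modifications are disjoint and locally finite. They combine to a smooth $\theta$ with $|\theta-1|<\epsilon$ and $\theta=1$ on $K_0$, and to a smooth function $v$ with $v\in L^2$ and $L_{\theta A}v\in L^2$. Near each $\partial W_j$ we have $\theta=1$ and $v=u$. So the divergence theorem yields
$$
\Im\la L_{\theta A}v,v\ra=J^1(u)+\sum_{j\geq1}\big(J^{j+1}(u)-J^j(u)\big)=1 .
$$
Thus \eqref{eq:sym} fails for $L_{\theta A}$, and $g_\theta$ is not quantum complete by \eqref{eq:conformal} and Lemma \ref{lem:invariance}.
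\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Globally hyperbolic spacetimes}

In a strongly causal spacetime, no inextendible causal curve remains in a compact set \cite[Proposition 6.4.7]{HE73}. In particular such a spacetime is not compact, and both theorems of Section \ref{sec:complete} apply.

\begin{coro}
Let $(M,g)$ be a strongly causal spacetime of dimension $n\geq3$, for instance a globally hyperbolic one. The quantum complete metrics and the quantum incomplete metrics are both dense in the conformal class of $g$, for the fine $C^0$ topology. Moreover, $\Box_g+V$ is essentially self-adjoint for some smooth real potential $V$.
\end{coro}

\begin{example}
Let $M$ be an open causal diamond in Minkowski space. A conformal factor between $\frac12$ and $2$ changes volumes, lengths of causal curves and affine parameters of null geodesics by bounded factors only. We obtain quantum complete, globally hyperbolic metrics of finite volume, uniformly as close to the flat metric as we like, in which \emph{every} causal geodesic is incomplete in both directions. In the same way, the Kruskal spacetime can be made quantum complete without removing its singularities. Conversely, an arbitrarily small conformal change makes Minkowski space quantum incomplete, while all its null geodesics remain complete.
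\end{example}

\subsection{Wick rotations}

Choose an orthogonal splitting of $TM$ into a positive and a negative subbundle. Reversing the sign of $g$ on the latter gives a \emph{Wick rotated} Riemannian metric $h$, with the same volume density as $g$. Thus $L_{h^{-1}}$ is the Laplace--Beltrami operator $\Delta_h$, which is essentially self-adjoint if $h$ is complete \cite{Gaf54,Str83}. Theorem \ref{thm:resolvent} then gives the following.

\begin{coro}
If $h$ is complete, then there are metrics $g_j$, conformal to $g$ and converging uniformly to $g$, such that any self-adjoint extensions of the wave operators $\Box_{g_j}$ converge to $\Delta_h$ in the strong resolvent sense.
\end{coro}

\begin{remark}
This applies to Minkowski space and to every closed manifold with an indefinite metric, in dimension at least three. Taking $B=0$ in Theorem \ref{thm:resolvent}, we can equally well make the limit the zero operator. So the resolvent of the wave operator is nowhere strongly continuous for the uniform topology on metrics, and it cannot be defined for continuous indefinite metrics by passing to the limit along arbitrary smooth approximations.
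\end{remark}

\subsection{Sharpness}

\begin{example}[the local condition can fail]
On $\R\times(\R/\Z)^{n-1}$, with coordinates $(t,\phi_1,\dots,\phi_{n-1})$, consider the Lorentzian metric of Misner type whose wave operator is
$$
\Box_g=\partial_t\,t\,\partial_t+2\,\partial_t\partial_{\phi_1}+\partial_{\phi_2}^2+\dots+\partial_{\phi_{n-1}}^2 .
$$
Let $\chi(t)$ be a real test function equal to $1$ near $0$, and put $u=\chi\,1_{\{t>0\}}$ and $v=\chi\log|t|$. Both functions lie in $L^2$ and have compact support, and both $\Box_gu$ and $\Box_gv$ are smooth. However,
$$
\la\Box_gu,v\ra-\la u,\Box_gv\ra=\big[t(vu'-uv')\big]_{0^+}^\infty=1 .
$$
This is the mechanism studied in \cite{CL22}. By Theorem \ref{thm:main}, no conformal factor and no smooth real potential makes this operator essentially self-adjoint.
\end{example}

\begin{example}[regularity, dimension and signature]
Let $M$ be the open unit ball in $\R^n$ with a constant indefinite metric $g$, and write $A=g^{-1}$. This metric is locally quantum complete by Lemma \ref{lem:null}. Suppose that $\theta$ is Lipschitz and bounded away from $0$. The functions $1$ and $v=\frac12g(x,x)$ then lie in the maximal domain of $L_{\theta A}$. Since $A\,dv=\sum_ax^a\partial_a$, we have
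$$
\la L_{\theta A}v,1\ra-\la v,L_{\theta A}1\ra=\int_{\partial M}\theta>0 .
$$
So the factor in part 4) of Theorem \ref{thm:main} cannot in general be Lipschitz, let alone $C^1$-close to $1$.

The same calculation shows that the flat Lorentzian disc is not quantum complete. For $n=2$, a conformal change only replaces $L_A$ by $\rho^{-1}L_A$, so by the proof of Lemma \ref{lem:invariance} no bounded factor with bounded inverse can repair this. Finally, if $g$ is Euclidean and $\theta$ and $\theta^{-1}$ are bounded, then the Dirichlet and Neumann forms give different self-adjoint extensions of $L_{\theta A}$ on the ball. Hence part 4) of Theorem \ref{thm:main} needs both $n\geq3$ and an indefinite signature.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLP78} A.~Bensoussan, J.-L.~Lions, and G.~Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{BN16} E.~Bonnetier and H.-M.~Nguyen, \emph{Superlensing using hyperbolic metamaterials: the scalar case}, arXiv:1606.05516.

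\bibitem{CS02} M.~Camar-Eddine and P.~Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. \textbf{12} (2002), 1153--1176.

\bibitem{Cla71} C.~J.~S.~Clarke, \emph{On the geodesic completeness of causal space-times}, Proc. Cambridge Philos. Soc. \textbf{69} (1971), 319--323.

\bibitem{CL22} Y.~Colin de Verdi\`ere and C.~Le Bihan, \emph{On essential-selfadjointness of differential operators on closed manifolds}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), arXiv:2004.06937.

\bibitem{DW25} N.~V.~Dang and M.~Wrochna, \emph{Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{DS18} J.~Derezi\'nski and D.~Siemssen, \emph{Feynman propagators on static spacetimes}, Rev. Math. Phys. \textbf{30} (2018), 1850006.

\bibitem{DS19} J.~Derezi\'nski and D.~Siemssen, \emph{An evolution equation approach to the Klein--Gordon operator on curved spacetime}, Pure Appl. Anal. \textbf{1} (2019), 215--261.

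\bibitem{Gaf54} M.~P.~Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. \textbf{60} (1954), 140--145.

\bibitem{Gro86} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{HE73} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{Hir76} M.~W.~Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Hor85} L.~H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{HSGP21} P.~A.~Huidobro, M.~G.~Silveirinha, E.~Galiffi, and J.~B.~Pendry, \emph{Homogenization theory of space-time metamaterials}, Phys. Rev. Applied \textbf{16} (2021), 014044.

\bibitem{JMS26} Q.~Jia, M.~Molodyk, and E.~Sussman, \emph{The essential self-adjointness of the wave operator on radiative spacetimes}, Commun. Math. Phys. \textbf{407} (2026), 36.

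\bibitem{Kam22} W.~Kami\'nski, \emph{Non-self-adjointness of the Klein--Gordon operator on a globally hyperbolic and geodesically complete manifold: an example}, Ann. Henri Poincar\'e \textbf{23} (2022), arXiv:1904.03691.

\bibitem{KK19} F.~Kassel and T.~Kobayashi, \emph{Spectral analysis on standard locally homogeneous spaces}, arXiv:1912.12601.

\bibitem{Lur07} K.~A.~Lurie, \emph{An introduction to the mathematical theory of dynamic materials}, Springer, 2007.

\bibitem{Mil02} G.~W.~Milton, \emph{The theory of composites}, Cambridge University Press, 2002.

\bibitem{NT21} S.~Nakamura and K.~Taira, \emph{Essential self-adjointness of real principal type operators}, Ann. H. Lebesgue \textbf{4} (2021), 1035--1059.

\bibitem{NT23} S.~Nakamura and K.~Taira, \emph{Essential self-adjointness of Klein--Gordon type operators on asymptotically static, Cauchy-compact spacetimes}, Commun. Math. Phys. \textbf{398} (2023), 1153--1169.

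\bibitem{NO61} K.~Nomizu and H.~Ozeki, \emph{The existence of complete Riemannian metrics}, Proc. Amer. Math. Soc. \textbf{12} (1961), 889--891.

\bibitem{RR73} J.~Rauch and M.~Reed, \emph{Two examples illustrating the differences between classical and quantum mechanics}, Commun. Math. Phys. \textbf{29} (1973), 105--111.

\bibitem{RS75} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem{Str83} R.~S.~Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\bibitem{Vas20} A.~Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory \textbf{10} (2020), 439--461.

\bibitem{Wau22} M.~Waurick, \emph{Homogenisation of laminated metamaterials and the inner spectrum}, arXiv:2210.04650.

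\end{thebibliography}

\end{document}
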